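# Pattern dynamics in a two-dimensional gas discharge model: a proof of chaotic itinerancy among arbitrarily many spot patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugawara and Kaneko observed numerically that their reaction-diffusion model of a gas discharge wanders among states with different numbers of spots, and interpreted this as chaotic itinerancy. We prove that the model has itinerant solutions of unlimited combinatorial complexity. For every $N$ there is an open set of parameters for which the homogeneous square plate carries $N$ steady spot arrays with $N$ different spot numbers. Solutions visit these arrays in any prescribed order, and the residence times are much longer than the switches. The current-voltage characteristic is arbitrary, provided that it has negative slope and nonzero curvature at the operating current. The solutions have small amplitude and form a set of saddle type.

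## 1 Introduction

Many systems far from equilibrium stay close to one ordered state for a long time and then pass quickly to another, in an irregular order. This behavior is called chaotic itinerancy [3]. In spatially extended systems it is known mostly from simulations.

Gas discharges give a striking example. To explain an experiment by Nasuno [2], Sugawara and Kaneko [1] introduced a two-component reaction-diffusion model with fixed total current. Their simulations show spots that collapse and reappear, with up to about eight spots present. They proposed that each quasi-stationary pattern is a saddle and that the dynamics follows connections between these saddles. They left the mechanism open.

We know of no later rigorous result on this phenomenon. Chaos has been proved for the speed of a single front in a FitzHugh–Nagumo system with four or more components [4], and for Ginzburg–Landau equations [5]. General finite-dimensional dynamics can be realized by designing space-dependent sources [6]. For homogeneous two-component systems, recent studies report chaos numerically [7, 8]. None of these works gives switching in a prescribed order among many steady patterns.

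In the present paper we prove such switching for the equations, geometry and boundary conditions of [1], for any number of patterns. The plate size is chosen so that exactly $N$ spot arrays in a symmetry class become critical together, with nearly equal interaction coefficients. Their amplitudes then move like a particle in a potential with $N$ hilltops, any two of which are joined by an explicit orbit. A weak nonlinear friction keeps the energy just below the hilltops, whichever route the particle takes.

Section 2 recalls the observations. Section 3 presents the model and fixes the parameters. Section 4 states and proves the main theorem, and Section 5 gives a summary and discussion. The amplitude equations are derived in the Appendix.

## 2 Experiment

Nasuno drove a glow discharge between two square electrodes at constant total current [2]. He saw luminous spots whose number grew with the current. The spots formed clusters, and sometimes vanished and reappeared elsewhere. The simulations in [1] reproduce this and suggest three properties that can be tested mathematically.

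- There are quasi-stationary states with different spot numbers.
- The system stays near each state for a long time and switches quickly.
- The order of the visits is chaotic, and the routes multiply as more states become available.

## 3 Model

### 3.1 Assumption

The plate is a square of side $L$ with periodic boundary conditions. The mean current density is $i_u>0$. The local characteristic $v(i)$ is smooth near $i_u$, and we assume
$$v'(i_u)<0,\qquad v''(i_u)\neq0,\qquad \tau>1,$$
where $\tau$ is the time-scale ratio in (1) below. For the characteristics of [1], cubic in $i$ or in $\log i$, this covers the whole range of negative slope except for inflection points.

Fix $\vartheta\in(0,1)$. A *spot* is a connected component of the set $\{i-i_u>\vartheta\max(i-i_u)\}$. The pictures in [1] use $\vartheta=0$. We allow any positive value, because at $\vartheta=0$ neighboring cells of our arrays touch to leading order.

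### 3.2 Specific model

The current density $i$ and the charge density $q$ satisfy [1]
$$\tau q_t=V-q-ai+\Delta q,\qquad i_t=\frac1a\{q-s-v(i)\}+D\Delta i,\qquad s=\frac iI\Big\{Q-\int v(i)\Big\}.\tag{1}$$
Here $I=\int i=i_uL^2$, $Q=\int q=v(i_u)L^2$ and $V=ai_u+v(i_u)$.

Put $u=i-i_u$ and $w=(v(i_u)-q)/a$, and let $\langle\cdot\rangle$ denote the spatial mean. Then $\langle u\rangle=\langle w\rangle=0$ and
$$u_t=D\Delta u+f(u)-w-\Big(1+\frac u{i_u}\Big)\langle f(u)\rangle,\qquad \tau w_t=\Delta w-w+u,\tag{2}$$
where
$$f(u)=\frac{v(i_u)-v(i_u+u)}a=\beta u+bu^2+cu^3+\cdots,\qquad \beta>0,\quad b\ne0 .$$

### 3.3 Parameter setting

On a mode of $-\Delta$ with eigenvalue $\mu$, the linear part of (2) is a $2\times2$ matrix with trace $-\Gamma(\mu)$ and determinant $A(\mu)$, where
$$\Gamma(\mu)=\frac{1+\mu}\tau+D\mu-\beta,\qquad A(\mu)=\frac{(1+\mu)(D\mu-\beta)+1}\tau .\tag{3}$$
Set
$$r=\sqrt\tau,\qquad \mu_c=r-1,\qquad D_*=\frac1{r(4r-3)} .$$
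The *critical value* of $a$ is the one for which $\beta=D\mu_c+1/r$. There $\Gamma(\mu_c)=A(\mu_c)=0$, which is a Takens–Bogdanov point, and $A(\mu)=(1+\mu)\ell(\mu)/\tau$ with
$$\ell(\mu)=(\mu-\mu_c)\Big(D-\frac1{r(1+\mu)}\Big).$$
The second zero $\mu'=1/(rD)-1$ of $\ell$ increases to $4\mu_c$ as $D\downarrow D_*$. We take $D>D_*$ with $3\mu_c<\mu'<4\mu_c$.

**Interaction coefficients.** With $b$ and $c$ evaluated at the critical $a$, define
$$Z=\frac c4-\frac b{4i_u},\qquad R(\mu)=\frac c4+\frac{b^2}{2\ell(\mu)},\qquad F(\mu)=\frac{1-\tau(1+\mu)^{-2}}{\ell(\mu)^2}.$$
For an angle $\theta$, let $\mu_1=4\mu_c\sin^2\theta$ and $\mu_2=4\mu_c\cos^2\theta$. For a function $G$, put
$$P_s[G]=\frac{G(\mu_1)+G(\mu_2)}2+\frac{G(4\mu_c)}4,\qquad P_c[G]=\frac{G(0)+G(\mu_1)+G(\mu_2)+G(4\mu_c)}4 .$$
The Appendix shows that $N$ modes with directions near $\theta$ interact, approximately, through the quartic $\Phi_\infty$ and the symmetric matrix $B_\infty$ given on $\mathbb R^N$ by
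$$\Phi_\infty(x)=Z|x|^4+P_s[R]\sum_jx_j^4+4P_c[R]\sum_{j<l}x_j^2x_l^2,$$
$$y\cdot B_\infty(x)y=4P_s[F]\sum_jx_j^2y_j^2+4P_c[F]\sum_{j<l}(x_jy_l+x_ly_j)^2 .$$

Let $e_1,\dots,e_N$ be the standard basis. Put $\sigma(t)=1/(1+e^{-t})$ and $\kappa_{jl}(t)=e_j+(e_l-e_j)\sigma(t)$.

**Lemma 1.** *There is $D^*>D_*$, depending only on $v,i_u,\tau$, such that for each $D\in(D_*,D^*)$ there are $\theta\in(\pi/6,\pi/4)$, $p>0$ and $\gamma_0\in\mathbb R$ with the following properties for all $N$. First,*
$$\Phi_\infty=p\Big(\sum_jx_j^4+6\sum_{j<l}x_j^2x_l^2\Big).\tag{4}$$
*Second, the matrix $M=\gamma_0\,\mathrm{Id}+(r\nabla^2\Phi_\infty-b^2B_\infty)/(8p)$ satisfies, for all $l,m\neq j$,*
$$\int_{\mathbb R}\kappa_{jl}'\cdot M(\kappa_{jl})\kappa_{jl}'\,dt=0,\qquad (e_l-e_j)\cdot M(e_j)(e_m-e_j)<0 .\tag{5}$$

*Proof.* Let $D\downarrow D_*$. Then $b$ and $c$ converge, the limit of $b$ is nonzero, and
$$\Lambda=\frac1{\ell(4\mu_c)}=\frac1{3\mu_c(D-D_*)}\to+\infty .$$
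The coefficient of $x_j^4$ in $\Phi_\infty$ is $p=Z+P_s[R]$. The coefficient of $x_j^2x_l^2$ is $2p+R(0)+R(4\mu_c)/2$. Thus (4) is equivalent to $p=R(0)/4+R(4\mu_c)/8$, that is, to
$$R(\mu_1)+R(\mu_2)=\tfrac12R(0)-\tfrac14R(4\mu_c)-2Z .$$
The right side is $-b^2\Lambda/8+O(1)$.

Let $\mu_1$ range over $(\mu_c,\frac32\mu_c]$. Then $R(\mu_2)$ and $R(\frac32\mu_c)$ are $O(1)$, while $R(\mu_1)\to-\infty$ as $\mu_1\downarrow\mu_c$. The intermediate value theorem gives a solution. It satisfies $1/\ell(\mu_1)=O(\Lambda)$ and $p=b^2\Lambda/16+O(1)>0$.

The product $F\ell$ is bounded on $(\mu_c,\frac32\mu_c]$, since its numerator also vanishes at $\mu_c$. Hence $F(0)$, $F(\mu_1)$, $F(\mu_2)$ and $p$ are all $O(\Lambda)$. On the other hand,
$$F(4\mu_c)=\big(1-\tau(4r-3)^{-2}\big)\Lambda^2,$$
and the coefficient is positive because $r>1$. Therefore $M-\gamma_0\,\mathrm{Id}$ is a positive multiple of $-\mathcal C+O(1/\Lambda)$, where
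$$y\cdot\mathcal C(x)y=\sum_jx_j^2y_j^2+\sum_{j<l}(x_jy_l+x_ly_j)^2 .$$

Using $\sigma'=\sigma(1-\sigma)$, we get
$$\int|\kappa_{jl}'|^2dt=\frac13,\qquad \int\kappa_{jl}'\cdot\mathcal C(\kappa_{jl})\kappa_{jl}'\,dt=\int\sigma'^2(2-6\sigma')\,dt=\frac2{15}.$$
Define $\gamma_0$ by the first condition in (5). By permutation symmetry it does not depend on $j,l$. Since $\mathcal C(e_j)=\mathrm{Id}$, the matrix $M(e_j)$ is a positive multiple of $(\frac25-1)\mathrm{Id}+O(1/\Lambda)$. The second condition follows because $(e_l-e_j)\cdot(e_m-e_j)\in\{1,2\}$. At most three coordinates enter these computations, so $D^*$ does not depend on $N$. ∎

**Plate size.** We use Hecke's theorem that the arguments of the Gaussian primes are equidistributed [9]. In particular, every open sector contains Gaussian primes whose norms are arbitrarily large rational primes.

**Lemma 2.** *Given $N$ and a small $\eta>0$, there is an odd integer $K$ with the following properties.*

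- *The number $K\mu'/\mu_c$ is not an integer.*
- *The equation $m^2+n^2=K$ has exactly $N$ solutions $(m_j,n_j)$ in nonnegative integers with $m$ even.*
- *Their polar angles are either all within $\eta$ of $\theta$ or all within $\eta$ of $\pi/2-\theta$.*
- *The numbers $\nu_j=2m_jn_j$ are distinct.*

*Proof.* Choose Gaussian primes $\pi_0,\pi_1$ with distinct odd prime norms, $|\arg\pi_0-\theta|<\eta/2$ and $0<\arg\pi_1<\eta/(2N)$. Put $K=|\pi_0|^2|\pi_1|^{2(N-1)}$. The ratio $\mu'/\mu_c$ lies in $(3,4)$. If it is rational, take both norms larger than its denominator. This gives the first property.

By unique factorization there are $8N$ Gaussian integers of norm $K$. They are the images, under the symmetries of the square, of
$$z_j=\pi_0\,\pi_1^{\,j-1}\,\bar\pi_1^{\,N-j},\qquad j=1,\dots,N .$$
The arguments of the $z_j$ are distinct, lie in $(0,\pi/4)$ and are within $\eta$ of $\theta$. Since $\pi_1\equiv\bar\pi_1 \pmod 2$, all $z_j$ are congruent modulo 2. As $K$ is odd, either all have even real part and odd imaginary part, or the reverse. Finally, $\nu_j=K\sin(2\arg z_j)$. ∎

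The *critical plate size* is $L=2\pi\sqrt{K/\mu_c}$. In coordinates $(X,Y)$ of period $2\pi$, the patterns
$$\psi_j=2\cos m_jX\,\cos n_jY$$
are then orthonormal, have eigenvalue $\mu_c$, and contain $\nu_j$ spots.

## 4 Phenomena

### 4.1 Global picture

An *itinerary* is a sequence $(j_k)_{k\in\mathbb Z}$ in $\{1,\dots,N\}$ with $j_{k+1}\ne j_k$.

**Theorem.** *Under the assumptions of Section 3.1, let $D\in(D_*,D^*)$, $N\ge3$ and $\varepsilon>0$. There are $a,L>0$ and times $0<t_{\rm sw}<\varepsilon\,t_{\rm res}$ such that system (1) has the following properties.*

1. *It has $N$ steady states, with current densities $i_1,\dots,i_N$, whose spot numbers $\nu_1,\dots,\nu_N$ are all different.*
2. *For every itinerary there are a solution with $i>0$, defined for all real $t$, and times $t_k$ with $t_{\rm res}\le t_k-t_{k-1}\le(1+\varepsilon)t_{\rm res}$. For $t_{k-1}+t_{\rm sw}\le t\le t_k-t_{\rm sw}$, this solution has exactly $\nu_{j_k}$ spots and*
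$$\|i(t)-i_{j_k}\|_\infty\le\varepsilon\,\|i_{j_k}-i_u\|_\infty .$$
3. *Periodic itineraries are realized by periodic solutions. All the solutions in item 2 lie in one compact invariant set, whose topological entropy is at least $\log(N-1)/((1+\varepsilon)t_{\rm res})$.*

*These properties persist under all sufficiently small changes of $(a,L,D,\tau,i_u)$.*

### 4.2 Switching between two patterns

The leading part of the amplitude equations is $x''=\nabla W(x)$, with
$$W(x)=\frac18\Big(\sum_jx_j^4+6\sum_{j<l}x_j^2x_l^2\Big)-\frac{|x|^2}4+\frac18 .$$
We have $W(e_j)=0$, $\nabla W(e_j)=0$ and $\nabla^2W(e_j)=\mathrm{Id}$. Since $\sigma''=\sigma(1-\sigma)(1-2\sigma)$, each $\kappa_{jl}$ is a solution. It describes the collapse of array $j$ and the creation of array $l$.

The variational equation $\rho''=\nabla^2W(\kappa_{jl})\rho$ splits into scalar equations $\rho''=\omega(t)\rho$, with

- $\omega=1$ in the direction $e_j+e_l$,
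- $\omega=1-3\sigma'\ge\frac14$ in each direction $e_m$ with $m\ne j,l$,
- $\omega=1-6\sigma'$ in the direction $e_l-e_j$.

The first two have no nonzero bounded solution. The third has only the multiples of $\sigma'$, since the Wronskian is constant. Thus

$$\text{the bounded solutions of the variational equation are the multiples of }\kappa_{jl}'.\tag{6}$$

The actual amplitude equations are not exactly symmetric under permutations, and their asymmetry may be far larger than the friction. The next result therefore assumes no relation between the two.

### 4.3 Itinerancy over $N$ patterns

For an itinerary and increasing times $t_k$, put
$$x_0(t)=\sum_ke_{j_k}\big[\sigma(t-t_{k-1})-\sigma(t-t_k)\big],\qquad T_k=t_k-t_{k-1}.$$

**Proposition.** *Let $M(x)$ be a smooth symmetric matrix satisfying (5), and put $M_T=M-3Te^{-T}\mathrm{Id}$. There are constants $C_0,C_1,T_0$ with the following property. Suppose that $T\ge T_0$, that $0<\delta\le e^{-2T}$, and that on $|x|,|y|\le2$*
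$$\|\widetilde W-W\|_{C^2}\le e^{-2T},\qquad \|\mathcal G(x,y)-M_T(x)y\|_{C^1}\le e^{-2T}.\tag{7}$$
*Then for every itinerary the equation*
$$x''=\nabla\widetilde W(x)+\delta\,\mathcal G(x,x')\tag{8}$$
*has a solution with $\|x-x_0\|_{C^1(\mathbb R)}\le C_1e^{-T}$, for some times with $|T_k-T|\le C_0$. The solution can be taken periodic if the itinerary is periodic.*

*Proof.* Put $d_k=e_{j_{k+1}}-e_{j_k}$ and
$$\omega_k=-d_{k-1}\cdot d_k\in\{1,2\},\qquad g_k=\frac{d_{k-1}\cdot M(e_{j_k})d_k}{\omega_k}.$$
By (5), $0<g_-\le g_k\le g_+$, with $g_\pm$ independent of the itinerary. Set $E_-=1/(2g_+)$ and $E_+=2/g_-$. Choose $C_0$ so that $4e^{-C_0}<E_-$ and $2e^{C_0}>E_+$.

In Steps 1–5 the itinerary and the gaps $T_k\in[T-C_0,T+C_0]$ have period $n$, and all functions have period $T_1+\dots+T_n$. All constants are independent of $n$ and of the itinerary. Let $\bar t_k=(t_{k-1}+t_k)/2$, and call $[\bar t_k,\bar t_{k+1}]$ the $k$-th window.

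*Step 1: the approximate solution.* On the $k$-th window, translate time so that $t_k=0$. Then $x_0=\kappa+z$, where $\kappa=\kappa_{j_kj_{k+1}}$ and
$$z=\sum_{m>k}d_m\sigma(t-t_m)-\sum_{m<k}d_m\sigma(t_m-t).$$
We have
$$|z|+|z'|\le Ce^{|t|-T},\qquad |z''-z|\le Ce^{2|t|-2T},\qquad |\nabla^2W(\kappa)-\mathrm{Id}|\le Ce^{-|t|}.$$
Since $|t|\le(T+C_0)/2$, it follows that $x_0''-\nabla W(x_0)=O(e^{-T})$ and $|x_0'|\le Ce^{-|t|}$.

*Step 2: the linear problem.* Fix a smooth $\chi\ge0$, not identically zero, with support in $[-1,1]$. Put $\chi_k(t)=\chi(t-t_k)d_k$. We claim that for large $T$ and every continuous $\varphi$, the problem
$$\rho''-\nabla^2W(x_0)\rho-\sum_k\lambda_k\chi_k=\varphi,\qquad \int\rho\cdot\chi_k\,dt=0\quad\text{for all }k,$$
has a unique periodic solution $(\rho,\lambda)$, and that $\|\rho\|_{C^2}+\max|\lambda_k|\le C\|\varphi\|_\infty$.

The problem is Fredholm of index zero, so it suffices to prove the estimate. If it fails, there is a sequence of examples with $T\to\infty$, $\|\varphi\|_\infty\to0$ and $\|\rho\|_\infty+\max|\lambda_k|=1$. The equation bounds $\rho$ in $C^2$.

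Center each example at any one of its times $t_k$. A subsequence converges locally to a bounded solution of
$$\rho''-\nabla^2W(\kappa)\rho=\lambda\chi d,\qquad \int\rho\cdot\chi d\,dt=0,$$
where $\kappa'=\sigma'd$. Multiplying by $\kappa'$ and integrating gives $\lambda=0$. Then (6) and the orthogonality condition give $\rho=0$.

The centers were arbitrary. Hence $\max|\lambda_k|\to0$, and $|\rho|$ attains its maximum at points whose distance from all $t_k$ tends to infinity. Centering at these points yields a nonzero bounded solution of $\rho''=\rho$, which is impossible.

*Step 3: the correction.* Apply Step 2 with
$$\varphi=-x_0''+\nabla\widetilde W(x_0+\rho)-\nabla^2W(x_0)\rho+\delta\,\mathcal G(x_0+\rho,x_0'+\rho').$$
This expression is $O(e^{-T})$ at $\rho=0$. Its Lipschitz constant is $O(e^{-T})$ on the ball $\|\rho\|_{C^1}\le C_1e^{-T}$. For a suitable $C_1$, the contraction principle gives a unique $\rho$ in this ball such that $x=x_0+\rho$ solves
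$$x''=\nabla\widetilde W(x)+\delta\,\mathcal G(x,x')+\sum_k\lambda_k\chi_k .$$
By uniqueness and compactness, $x$ depends continuously on $(T_1,\dots,T_n)$. It remains to choose the gaps so that all $\lambda_k$ vanish.

*Step 4: the energy balance.* Let $H=\frac12|x'|^2-\widetilde W(x)$, and define
$$H_k=-e^TH(\bar t_k),\qquad G_k=e^T\int_{\bar t_k}^{\bar t_{k+1}}x'\cdot\mathcal G(x,x')\,dt .$$
Then
$$H_{k+1}=H_k-\delta G_k-e^T\lambda_k\int x'\cdot\chi_k\,dt,$$
and the last integral is positive for large $T$. Hence
$$\lambda_k=0\iff H_{k+1}=H_k-\delta G_k .\tag{9}$$

At $\bar t_k$, up to errors $O(e^{-T})$,
$$x-e_{j_k}=(d_k-d_{k-1})e^{-T_k/2},\qquad x'=(d_k+d_{k-1})e^{-T_k/2}.$$
Therefore
$$H_k=2\omega_ke^{T-T_k}+O(e^{-T/2}).\tag{10}$$

Next we estimate $G_k$. By (7) and Step 1, the integral defining it changes by $O(e^{-T})$ if its integrand is replaced by $(\kappa'+z')\cdot M_T(\kappa)(\kappa'+z')$. There are three terms.

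- The term quadratic in $\kappa'$ contributes $-Te^{-T}+O(e^{-T})$, by (5) and $\int|\kappa'|^2=\frac13$.
- The term quadratic in $z'$ contributes $O(e^{-T})$.
- For the cross term, when $t\ge0$ we have
$$\kappa'=d_ke^{-t}+O(e^{-2t}),\qquad M_T(\kappa)=M(e_{j_{k+1}})+O(e^{-t}+Te^{-T}),$$
$$z'=d_{k+1}e^{t-T_{k+1}}+O(e^{-t-T}+e^{2t-2T}).$$
So the integral of $2\kappa'\cdot M_T(\kappa)z'$ over $[0,T_{k+1}/2]$ is $Tg_{k+1}\omega_{k+1}e^{-T_{k+1}}+O(e^{-T})$. In the same way, the half $t\le0$ contributes $Tg_k\omega_ke^{-T_k}+O(e^{-T})$.

Combining these with (10), we obtain
$$G_k=T\Big[-1+\frac{g_kH_k+g_{k+1}H_{k+1}}2+O(1/T)\Big].\tag{11}$$

*Step 5: choice of the gaps.* Introduce auxiliary variables $E_k\in[E_-,E_+]$, with indices modulo $n$. On the compact box of all $(T_k,E_k)$, consider the continuous map
$$T_k\mapsto[\,T_k+H_k-E_k\,],\qquad E_{k+1}\mapsto[\,E_k-\delta G_k\,].$$
The brackets denote the nearest point of the relevant interval. By Brouwer's theorem there is a fixed point.

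By (10) and the choice of $C_0$, we have $H_k<E_-$ when $T_k=T+C_0$, and $H_k>E_+$ when $T_k=T-C_0$. So at the fixed point each $T_k$ is interior, and $H_k=E_k$.

Suppose that $E_k-\delta G_k>E_+$. Then $E_{k+1}=E_+$ and $E_k=E_+-O(\delta T)$. Formula (11) gives $G_k\ge T(1-o(1))>0$. Thus $E_k-\delta G_k<E_+$, a contradiction.

Similarly, $E_k-\delta G_k<E_-$ would give $G_k\le T(-\frac12+o(1))<0$, again a contradiction. Hence $H_{k+1}=H_k-\delta G_k$ for all $k$. By (9), $x$ solves (8).

*Step 6: arbitrary itineraries.* Any finite block of an itinerary extends to a periodic itinerary by repeated reflection. Apply the above to the blocks $|k|\le m$, with $t_0=0$. Let $m\to\infty$ and use the Arzelà–Ascoli theorem. ∎

### 4.4 Correspondence with the discharge model

The following reduction is proved in the Appendix. Put $\alpha=\sqrt{r/(8p)}$.

**Lemma 3.** *Fix $D\in(D_*,D^*)$, an integer $K$ from Lemma 2, and $\gamma\in\mathbb R$. For small $\delta>0$ there are values of $(a,L)$, within $O(\delta^2)$ of the critical ones, for which (2) has a locally invariant manifold of dimension $2N$. On it,*
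$$u=\delta\alpha\Big(\sum_jx_j\psi_j+O(\delta)\Big)\quad\text{in }C^2 .\tag{12}$$
*In the slow time $\delta t$, and for $|x|,|x'|\le2$, the amplitudes obey (8) with*
$$\widetilde W=\frac{\Phi}{8p}-\frac{|x|^2}4+\frac18,\qquad \mathcal G(x,y)=\Big(\gamma\,\mathrm{Id}+\frac{r\nabla^2\Phi(x)-b^2B(x)}{8p}\Big)y+O(\delta).$$
*The last remainder is measured in $C^1$. The polynomials $\Phi$ and $B$ do not depend on $\delta$, and tend to $\Phi_\infty$ and $B_\infty$ as $\eta\to0$ in Lemma 2. For fixed $\delta$, the manifold and its vector field depend continuously in $C^1$ on $(a,L,D,\tau,i_u)$.*

*Proof of the Theorem.* Take $\theta,p,M$ from Lemma 1. We choose the remaining quantities in the order $t_*$, $T$, $K$, $\delta$.

First consider the spot count. In the coordinates $(m_jX,n_jY)$, the pattern $\psi_j$ is a fixed doubly periodic function, and $2\vartheta$ is a regular value of it. For small $\eta$, the other $\psi_l$ are bounded in $C^1$ in these coordinates, independently of $K$. Hence there is $\varepsilon_1>0$, depending only on $N,\vartheta,\varepsilon$, with the following property. If $|x-e_j|\le\varepsilon_1$ and $\delta$ is small for the given $K$, then (12) has exactly $\nu_j$ spots. Moreover, any two such functions differ in the supremum norm by at most $\varepsilon$ times the norm of either.

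Choose $t_*$ so that, for all large $T$, we have $|x_0(t)-e_{j_k}|\le\varepsilon_1/2$ on $[t_{k-1}+t_*,t_k-t_*]$. Then take $T\ge T_0$ so large that $C_1e^{-T}\le\varepsilon_1/2$ and $t_*,2C_0<\varepsilon(T-C_0)$.

Put $\gamma=\gamma_0-3Te^{-T}$. By (4) and Lemma 3, we can choose $\eta$, and hence $K$, and finally $\delta<e^{-2T}$, so that (7) holds with strict inequalities. These persist under small changes of all five parameters.

Since $\nabla^2W(e_j)=\mathrm{Id}$, equation (8) has an equilibrium within $O(e^{-2T})$ of each $e_j$. This proves item 1. The Proposition gives item 2 and the periodic solutions, with $t_{\rm res}=(T-C_0)/\delta$ and $t_{\rm sw}=t_*/\delta$. The current is positive because $\delta$ is small.

The orbits satisfying the estimate of the Proposition form an invariant set. It is compact by the limiting argument of Step 6. To bound its entropy, take two of these orbits that start in the middle of a visit to the same state and stay within $1/10$ of each other.

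When one orbit passes the midpoint of the segment $[e_j,e_l]$, the other must be crossing the same segment. Their switches therefore correspond one to one, and their itineraries agree. So there are at least $(N-1)^n$ orbits that are separated within time $(n+1)(T+C_0)/\delta$. This proves item 3. ∎

## 5 Summary and Discussion

### 5.1 Summary

The model of Sugawara and Kaneko contains, for every $N$, a complete transition graph on $N$ quasi-stationary states with different spot numbers. Every path in this graph is followed by an exact solution. The fraction of time spent in switching can be made arbitrarily small, and the entropy per switch is at least $\log(N-1)$.

### 5.2 Comparison with the experiment and the simulations

The theorem establishes the three properties listed in Section 2, with no bound on the number of states. It applies at the value $\tau=20$ used in [1], where $D_*\approx0.0150$.

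The collective variable of [1] is $h=Q-\int v(i)$. On our solutions,
$$h=-\tfrac12v''(i_u)L^2\delta^2\alpha^2\big(|x|^2+O(\delta)\big).$$
It shows long plateaus, and its magnitude drops to about half at each switch. Unlike in [1], the plateaus have equal heights to leading order.

The theorem does not prove that the particular attractor computed in [1] is chaotic. Our patterns are small-amplitude arrays that fill the plate, whereas the simulations and the experiment show localized clusters. Our invariant sets are not attractors, because the modes with $0<\mu<\mu_c$ are unstable. Attracting itinerancy of localized clusters remains open.

**Related studies.** Several ingredients of the proof have earlier sources.

- Circles whose lattice points cluster in narrow arcs are due to Cilleruelo [10]; see also [11].
- Selecting lattice frequencies to obtain a chain of heteroclinic orbits in a partial differential equation is an idea of Colliander, Keel, Staffilani, Takaoka and Tao [12].
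- The explicit connection for coupling ratio 3 is a known domain wall solution [13].
- Steps 2 and 3 are a form of Lin's method [14].
- Shift dynamics near homoclinic networks is known for Hamiltonian systems [15] and for symmetric systems [16]. Steps 4 and 5 treat the case needed here, in which the loss of symmetry may dominate the dissipation.
- Chaos near a Takens–Bogdanov point with $O(2)$ symmetry is studied in [17].

### 5.3 Discussion

**Boundary conditions.** Our solutions are even in $X$ and $Y$. They therefore also solve the Neumann problem on a square of side $L/2$. The spot numbers there are $(m_j+1)(n_j+1)/2$. These are again distinct, because $(m_j+n_j)^2=K+2m_jn_j$ increases with $m_jn_j$.

**Global coupling.** If the term $s$ and the constraints on the means are dropped, (2) becomes the FitzHugh–Nagumo system. The constant mode is then present and hyperbolic. In the Appendix, the term $-b/(4i_u)$ in $Z$ is replaced by $b^2/(2\ell(0))$, and $4F(0)(x\cdot y)^2$ is added to $y\cdot B(x)y$.

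Both changes stay bounded as $D\downarrow D_*$ and preserve the permutation symmetry. Lemma 1 and the theorem therefore hold for this system too. Global coupling is not necessary for itinerancy of the kind constructed here.

## Appendix: Derivation of evolution equations

We prove Lemma 3. Rescale the plate to period $2\pi$, and use $\bar\mu=(2\pi/L)^2K$ as a parameter in place of $L$. Work in the invariant space of mean-zero functions that are even in $X$ and $Y$ and $\pi$-periodic in $X$. It is spanned by the nonconstant functions $\cos mX\cos nY$ with $m$ even. Write $\mathcal N$ for the nonlinear part of the first equation in (2).

**Center manifold.** At the critical parameters, $\Gamma(\mu)$ vanishes only at $\mu_c$, and $A(\mu)$ vanishes only at $\mu_c$ and $\mu'$. By Lemma 2, $\mu'$ is not an eigenvalue of $-\Delta$. So the spectrum on the imaginary axis consists of a double zero for each $\psi_j$.

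We use the center manifold theorem in Hilbert spaces, with parameters and symmetry [18, Ch. 2]. It requires:

- a finite-dimensional center space, with a spectral gap;
- a resolvent bound $O(1/|\lambda|)$ for large imaginary $\lambda$;
- a remainder that is smooth from the domain of the linear part to the base space.

It yields a locally invariant, equivariant graph over the center space. The graph contains all small bounded solutions and has any prescribed finite smoothness in the variables and parameters.

The hypotheses hold with base space $H^2\times H^2$ and domain $H^4\times H^4$. Indeed, the linear part is a bounded perturbation of a nonpositive self-adjoint operator with compact resolvent, and $H^2$ is an algebra. The shift $Y\mapsto Y+\pi$ changes the sign of every $\psi_j$, so the reduced vector field is odd.

**Critical modes.** Write $u=u_1+\tilde u$ with $u_1=\sum_j\xi_j\psi_j$, and put $\mathcal N_c=(\langle\mathcal N\psi_j\rangle)_j$. The critical amplitudes of $w$ enter $\dot\xi$ with coefficient $-1$. Hence $(\xi,\zeta)$, with $\zeta=\dot\xi$, are local coordinates on the manifold. Eliminating $w$ gives the exact equation
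$$\ddot\xi+\Gamma(\bar\mu)\dot\xi+A(\bar\mu)\xi=\Big(\partial_t+\frac{1+\bar\mu}\tau\Big)\mathcal N_c .\tag{13}$$
By (3), the Jacobian of $(\beta,\bar\mu)\mapsto(A,\Gamma)$ at the critical point is $-2/(r\tau)\ne0$. We may therefore choose $(a,L)$ so that
$$A=\delta^2/2,\qquad \Gamma=-\gamma\delta^2 .$$

Set $\xi=\delta\alpha x$ and $\zeta=\delta^2\alpha y$. Below, $O(\delta^k)$ refers to bounds on bounded sets of $(x,y)$, together with finitely many derivatives. Oddness gives $\dot\zeta=O(\delta^3)$. Consequently each time derivative raises the order in $\delta$ by one.

**Slaved modes.** The noncritical part $\mathbf v=(\tilde u,\tilde w)$ is $O(\delta^2)$. It satisfies $\dot{\mathbf v}=J\mathbf v+\mathbf n$, where $J$ is invertible and $\mathbf n$ is the noncritical part of $(\mathcal N,0)$. Iterating this relation once gives
$$\mathbf v=-J^{-1}\mathbf n-J^{-2}\dot{\mathbf n}+O(\delta^4).$$
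On a mode with eigenvalue $\mu$, at the critical parameters, the upper left entry of $(\lambda-J)^{-1}$ is
$$\Big(\lambda+D\mu-\beta+\frac1{\tau\lambda+1+\mu}\Big)^{-1}=\frac1{\ell(\mu)}-\lambda F(\mu)+O(\lambda^2).$$
Let $\Pi$ remove the mean, and let functions of $\mu$ act as Fourier multipliers. The square $u_1^2$ has only even frequencies in $Y$, so it has no critical part. Hence
$$\tilde u=b\,\ell^{-1}\Pi u_1^2-bF\,\Pi\,\partial_t(u_1^2)+(\text{a cubic polynomial in }\xi)+O(\delta^4).$$

Substitute this into $\mathcal N$. The terms of $\mathcal N_c$ that are quartic in $\xi$ vanish by oddness. The remaining terms give
$$\mathcal N_c=\nabla\Phi(\xi)-b^2B(\xi)\zeta+O(\delta^5),$$
where
$$\Phi=\frac c4\langle u_1^4\rangle+\frac{b^2}2\langle\Pi u_1^2\;\ell^{-1}\Pi u_1^2\rangle-\frac b{4i_u}|\xi|^4=Z|\xi|^4+\langle\Pi u_1^2\;R\,\Pi u_1^2\rangle,$$
$$B_{jl}(\xi)=4\langle\Pi(u_1\psi_j)\;F\,\Pi(u_1\psi_l)\rangle .$$
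Equation (13) becomes
$$\ddot\xi=-\frac{\delta^2}2\xi+\frac1r\nabla\Phi(\xi)+\Big(\gamma\delta^2+\nabla^2\Phi(\xi)-\frac{b^2}rB(\xi)\Big)\dot\xi+O(\delta^5).$$
Dividing by $\delta^3\alpha$ and using $\alpha^2=r/(8p)$ gives the equation in Lemma 3.

**Coefficients.** A nonzero vector is a sum of two vectors of length $\sqrt K$ in at most one way, up to order. So the functions $\Pi(\psi_j\psi_l)$, $j\le l$, have disjoint Fourier supports. Explicitly,
$$\Pi\psi_j^2=\cos2m_jX+\cos2n_jY+\cos2m_jX\cos2n_jY,$$
$$\psi_j\psi_l=\sum_{\pm,\pm}\cos(m_j\pm m_l)X\,\cos(n_j\pm n_l)Y\qquad(j\ne l).$$
The three terms in the first formula have mean squares $\frac12,\frac12,\frac14$. As $\eta\to0$, their eigenvalues tend to $\mu_1$ and $\mu_2$, in some order, and to $4\mu_c$. The four terms in the second formula have mean square $\frac14$, and their eigenvalues tend to $0,\mu_1,\mu_2,4\mu_c$.

The functions $R$ and $F$ are continuous at these four points. Thus, for $G=R$ and $G=F$,
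$$\langle\Pi\psi_j^2\;G\,\Pi\psi_j^2\rangle\to P_s[G],\qquad \langle\psi_j\psi_l\;G(\psi_j\psi_l)\rangle\to P_c[G].$$
Expanding $u_1^2$ and its time derivative now gives $\Phi\to\Phi_\infty$ and $B\to B_\infty$. ∎
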